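\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wC}{\widetilde{\C}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\wE}{\widetilde{\E}}
\newcommand{\ws}{\widetilde{\s}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Img}{\operatorname{Im}}
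\newcommand{\rad}{\operatorname{rad}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\col}[2]{\mat{#1\\#2}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A criterion for localizing extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka, Ogawa and Sakai localize an extriangulated category at a two-sided multiplicative system subject to three further axioms. We consider an arbitrary set of morphisms. We give three conditions which are necessary and sufficient for the localization, up to weak idempotent completion, to inherit a weakly extriangulated structure by base change. This structure is universal, and over a field no other structure on the localization can be. As an application, the calculus of fractions can be replaced, on one side or on both, by an Ore condition for extensions, and then the localization is automatically extriangulated. Examples show that none of the three conditions can be dropped, that the ground field is needed, and that a universal localization need not exist.
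\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Extriangulated categories were introduced by Nakaoka and Palu \cite{NP} in order to treat exact and triangulated categories at once. Both kinds of categories have a classical theory of quotients. One would therefore like to know when a set $\Ss$ of morphisms in an extriangulated category $(\C,\E,\s)$ can be inverted without leaving the class. The closest earlier results are the following.
\begin{itemize}
\item[(i)] Nakaoka, Ogawa and Sakai \cite[Theorem 3.5]{NOS} obtain a universal weakly extriangulated localization when, in an ideal quotient of $\C$, the set $\Ss$ satisfies $2$-out-of-$3$ (MR1), is a two-sided multiplicative system (MR2), and is compatible with conflations (MR3). It is extriangulated under a further axiom (MR4) on compositions.
\item[(ii)] Ogawa \cite{O2} verifies these axioms for relative structures on triangulated categories. Ogawa and Shah \cite{OS} study one-sided localizations at the level of Grothendieck groups.
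\item[(iii)] B{\o}rve \cite{B} identifies certain quotients arising in silting reduction with ideal quotients, which makes them extriangulated.
\item[(iv)] For exact categories, Schlichting \cite{S} and Henrard and van Roosmalen \cite{HR} construct quotients from a one-sided calculus of fractions.
\end{itemize}

All of these start from sufficient conditions on $\Ss$. This article gives a necessary and sufficient one, with no standing hypothesis on $\Ss$. Let $Q\colon\C\to\wC$ be the universal additive functor inverting $\Ss$, and let $\hC$ be the weak idempotent completion of $\wC$. It is remarked in \cite[Section 3.2]{NOS} that the bifunctor constructed there is the base change $\wE=\wC\otimes_\C\E\otimes_\C\wC$. This formula makes sense for every $\Ss$, and also over $\hC$. We impose the following on each conflation $A\xto{x}B\xto{y}C$ of $\C$.
\begin{itemize}
\item[(L1)] $Qx$ is a weak kernel of $Qy$, and $Qy$ is a weak cokernel of $Qx$.
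\item[(L2)] $Qx$ is a split monomorphism if and only if $Qy$ is a split epimorphism.
\item[(L3)] For each $\ga\colon W\to QC$ there is $c\colon C'\to C$ in $\C$ such that $\ga$ factors through $Qc$ and $Qc$ factors through $[\ga\ Qy]$. Dually for morphisms $QA\to V$.
\end{itemize}

\begin{thmA}[Theorem \ref{main}, Corollary \ref{loc}]
Let $\Ss$ be any set of morphisms in $\C$.
\begin{enumerate}
\item $\wE$ has a realization which makes $\hC$ weakly extriangulated and $Q$ exact if and only if {\rm (L1), (L2), (L3)} hold. The realization is unique. If $\wC$ is closed under extensions in $\hC$, then $Q\colon\C\to\wC$ is universal among exact functors inverting $\Ss$.
\item Let $\C$ be linear over a field. Then $\wC$ has some weakly extriangulated structure making $Q$ universal if and only if {\rm (L1), (L2), (L3)} hold and $\wC$ is closed under extensions in $\hC$.
\item The structure in {\rm (1)} is extriangulated if and only if every $\wE(W,Q-)$ is half exact. If this fails in the situation of {\rm (2)}, there is no universal extriangulated localization at $\Ss$, on any underlying category.
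\end{enumerate}
\end{thmA}

The criterion yields conditions on $\Ss$ of the same kind as those of \cite{NOS}, but weaker. Say that $\Ss$ has the \emph{Ore property for extensions} if for all $\de\in\E(C,A)$ and $s\colon C\to C'$ in $\Ss$ there are $t\colon A\to A'$ in $\Ss$ and $\de'\in\E(C',A')$ with $t_*\de=s^*\de'$.

\begin{thmB}[Theorem \ref{frac}]
Let $\Ss$ contain the isomorphisms and be closed under compositions and finite direct sums. Assume the following necessary condition: if $\de$ is annihilated by a morphism in $\Ss$, then all pushouts and pullbacks of $\de$ become split exact in $\wC$. Assume further that $\Ss$ has a calculus of right fractions or the Ore property for extensions, and also one of the two dual properties. Then $\wC$ is a universal weakly extriangulated localization. It is extriangulated whenever the Ore property for extensions or its dual holds.
\end{thmB}

As in \cite{NOS}, the calculus of fractions is only needed in an ideal quotient. Theorem B has four cases. The case of two-sided fractions recovers the construction of \cite{NOS} without (MR1) and with a weaker (MR3). The two mixed cases cover Schlichting's quotients. The last case puts no Ore condition on morphisms at all. In the last three cases (MR4) is not needed.

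Section \ref{review} collects preliminaries, and Section \ref{sec:loc} proves Theorem A. Section \ref{sec:rel} proves Theorem B and shows that the results are sharp. Conditions (L1), (L2), (L3) are independent. A universal localization need not exist (Example \ref{exnone}). Axioms (MR1)--(MR3) do not imply (MR4), and do not even guarantee a universal extriangulated localization (Example \ref{exMR4}). Theorem A\,(2) is false over $\Z/4$ (Example \ref{exZ4}). When (L1)--(L3) fail, a universal exact functor inverting $\Ss$ may or may not exist on a category other than $\wC$, and we give no criterion for that.

\medskip

Throughout, $\C$ is a small additive category and functors are additive. We write $\Mod\C$ for the category of functors $\C^\op\to\Ab$. A category is \emph{weakly idempotent complete} if its split epimorphisms have kernels. We use Gaussian elimination freely: an invertible component of the differential of a complex can be cancelled without changing the homotopy type.

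\section{Review on weakly extriangulated categories}\label{review}

Let $\E\colon\C^\op\times\C\to\Ab$ be biadditive. A \emph{candidate} $(X,\de)$ consists of a complex $X=(A\xto{x}B\xto{y}C)$ and an \emph{extension} $\de\in\E(C,A)$. A morphism of extensions $\de\to\de'$ is a pair $(a,c)$ with $a_*\de=c^*\de'$. A morphism of candidates is a chain map $(a,b,c)$ such that $(a,c)$ is a morphism of extensions.

A \emph{realization} $\s$ assigns to each $\de$ a complex $X_\de=(A_\de\xto{x_\de}B_\de\xto{y_\de}C_\de)$ with these end terms, up to isomorphisms fixing the end terms. The resulting candidates are called \emph{triangles}, and their complexes \emph{conflations}. The maps $x_\de$ are the \emph{inflations} and the maps $y_\de$ are the \emph{deflations}.

\begin{dfn}[\cite{HLN}, \cite{BBGH}, {\cite[Section 2]{NOS}}]
The triplet $(\C,\E,\s)$ is \emph{weakly extriangulated} if the following conditions and their duals (C1$'$), (C2$'$), (C3$'$) hold.
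\begin{itemize}
\item[(C1)] For each triangle, $\C(-,A)\to\C(-,B)\to\C(-,C)\xto{c\mapsto c^*\de}\E(-,A)$ is exact.
\item[(C2)] $A\xto{1}A\to0$ is a conflation for each $A$.
\item[(C3)] If $A'\xto{x'}B'\xto{y'}C$ realizes $a_*\de$, there is a morphism of triangles $(a,b,1)$ such that $A\xto{\col{x}{a}}B\oplus A'\xto{[b\ -x']}B'$ realizes $y'^*\de$.
\end{itemize}
It is \emph{extriangulated} if moreover inflations, and also deflations, are closed under compositions.
\end{dfn}

An \emph{exact functor} $(G,\phi)\colon(\C,\E,\s)\to(\D,\F,\mathfrak t)$ is a functor $G$ with a natural transformation $\phi\colon\E\to\F(G-,G-)$ such that $GX_\de$ realizes $\phi(\de)$. A natural transformation $\eta\colon(G,\phi)\to(G',\phi')$ of exact functors is required to satisfy $(\eta_A)_*\phi(\de)=(\eta_C)^*\phi'(\de)$. A functor $\C\to\Ab$ or $\C^\op\to\Ab$ is \emph{half exact} if it sends conflations to sequences exact at the middle term.

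The next three lemmas are essentially known; see \cite[Section 3]{HLN}, and \cite{O1,E,BBGH} for defects. We include proofs because the composition axioms must not be used. Call a class of candidates \emph{coherent} if in each member $x$ is a weak kernel of $y$ and $y$ is a weak cokernel of $x$, and if every morphism $(a,c)$ between the extensions of two members extends to a morphism $(a,b,c)$.

\begin{lem}\label{coh}
The retracts of finite direct sums of members of a coherent class form a coherent class. Two members of a coherent class with the same extension are isomorphic by a morphism $(1,b,1)$.
\end{lem}
\begin{proof}
The first claim follows by composing with inclusions and projections. For the second, there are morphisms $(1,b,1)$ in both directions. An endomorphism $(1,1+n,1)$ has $nx=0$ and $yn=0$. Hence $n=xh=h'y$ for some $h,h'$, and $n^2=0$. So both composites are invertible.
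\end{proof}

In the rest of this section, $\C$ is weakly extriangulated.

\begin{lem}\label{basic}
The following statements and their duals hold.
\begin{enumerate}
\item Triangles form a coherent class, closed under finite direct sums and retracts. We have $\de=0$ if and only if $x_\de$ is a split monomorphism, if and only if $X_\de$ is split exact.
\item For each triangle, $\C(A,-)\to\E(C,-)\to\E(B,-)$ is exact.
\item Given two triangles and $b,c$ with $cy=y'b$, there is a morphism of triangles $(a,b,c)$.
\item A three-term complex homotopy equivalent to a conflation is a conflation.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from (C1), (C3), their duals and Lemma \ref{coh}.

(2) Let $\rho\in\E(C,V)$ satisfy $y^*\rho=0$, and put $\ep=(\de,\rho)\in\E(C,A\oplus V)$. Since $[1\ 0]_*\ep=\de$, axiom (C3) shows that $\col{x_\ep}{[1\ 0]}$ is the inflation of $y^*\ep=0$. It is thus a split monomorphism, so $[0\ 1]=rx_\ep+t[1\ 0]$ for some $r,t$. Applying this to $\ep$ gives $\rho=t_*\de$.

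(3) As $y^*c^*\de'=0$, (2) and (1) give a morphism $(a_0,b_0,c)$. Then $b-b_0=x'h$ for some $h$, and we take $a=a_0+hx$.

(4) A null-homotopic map factors through a split exact complex. So the given complex $X$ is a retract of a conflation $X_\de$, by maps $i\colon X\to X_\de$ and $r\colon X_\de\to X$ such that $e=ir$ is homotopic to $1$. The end components of $e$ then satisfy $e_*\de=\de=e^*\de$. Hence $(X,r_*i^*\de)$ is a retract of $(X_\de,\de)$.
\end{proof}

The \emph{defect} $M_\de\subseteq\E(-,A_\de)$ is the subfunctor generated by $\de$, so $M_\de\cong\Cok\C(-,y_\de)$. Let $\df\C\subseteq\Mod\C$ be the full subcategory of functors isomorphic to defects.

\begin{lem}\label{def}
\begin{enumerate}
\item Every morphism $M_\de\to M_{\de'}$ lifts to a morphism of triangles. Any lift of an isomorphism is a homotopy equivalence.
\item For $\ep=a_*\de$ and $\ep'=c^*\de$ there are exact sequences
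\[0\to M_{y_\ep^*\de}\to M_\de\to M_\ep\to0,\qquad 0\to M_{\ep'}\to M_\de\to M_{(x_{\ep'})_*\de}\to0.\]
The subcategory $\df\C$ is closed under finite direct sums, kernels and cokernels, hence abelian. Each of its epimorphisms is isomorphic to some $M_\de\to M_\ep$, and each of its monomorphisms to some $M_{\ep'}\to M_\de$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of $\de$ under a morphism $M_\de\to M_{\de'}$ has the form $c^*\de'$ and is annihilated by $y_\de^*$. By Lemma \ref{basic}\,(2) it equals some $a_*\de$. This gives the lift, and a factorization $M_\de\to M_{a_*\de}=M_{c^*\de'}\to M_{\de'}$. The two sequences are exact by (C1) and Lemma \ref{basic}\,(2), and (2) follows. An endomorphism of a triangle inducing zero on the defect has $a=hx$ and $c=yh'$. It is thus homotopic to some $(0,n,0)$, and $n^2=0$ as in Lemma \ref{coh}. This completes (1).
\end{proof}

For subfunctors of the bifunctor of an extriangulated category, the next criterion is \cite[Proposition 3.16]{HLN}. See also \cite{KLW}.

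\begin{prop}\label{closed}
The following are equivalent, and each holds if and only if $\C$ is extriangulated.
\begin{enumerate}
\item Deflations are closed under compositions.
\item $\E(W,-)$ is half exact for every $W$.
\item Inflations are closed under compositions.
\end{enumerate}
\end{prop}
\begin{proof}
By duality it suffices to prove (1)$\Rightarrow$(2)$\Rightarrow$(3).

(1)$\Rightarrow$(2) Let $A\xto{x}B\xto{y}C$ be a conflation and let $\theta\in\E(W,B)$ satisfy $y_*\theta=0$. By (C3), the extension $\sigma=(0,\theta)\in\E(C\oplus W,B)$ is realized by $B\xto{\col{x_\theta}{y}}B_\theta\oplus C\xto{q}C\oplus W$ for some $q$. By (1), $q(1\oplus y)$ is the deflation of an extension $\eta$, with inflation $\col{k_1}{k_2}\colon K\to B_\theta\oplus B$. Lemma \ref{basic}\,(3) gives $k\colon K\to B$ with $k_*\eta=\sigma$ and $yk=yk_2$. Write $k-k_2=xk'$. Since $(k_2)_*\eta=0$, we get $\sigma=x_*k'_*\eta$. So $\theta$ lies in the image of $x_*$.

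(2)$\Rightarrow$(3) Let $A\xto{f}B\xto{y}X$ realize $\de$, and let $g\colon B\to C$ be an inflation. By (C3) there is a conflation $B\xto{\col{g}{y}}C\oplus X\to E$, with extension $\sigma$ say. As $y_*\sigma=0$, we have $\sigma=f_*\theta$ for some $\theta$. Put $\ep=(\theta,\de)\in\E(E\oplus X,A)$. Then $f_*\ep=(\sigma,0)$ is realized by the direct sum
\[Y=(B\xto{u}C\oplus X\oplus X\xto{w}E\oplus X)\]
of the last conflation and $0\to X\xto{1}X$. By (C3), $w^*\ep$ is realized by
\[Y'=(A\xto{\col{x_\ep}{f}}B_\ep\oplus B\xto{[b\ -u]}C\oplus X\oplus X),\qquad wb=y_\ep.\]
Lemma \ref{basic}\,(3) gives a morphism of triangles $\pi=(1,[0\ 1],v)\colon Y'\to X_\de$, with $vu=-y$. Since $w^*\ep$ restricts to $\de$ on the last summand, $\pi$ induces an isomorphism of defects. So it is a homotopy equivalence.

Place $Y'$ and $X_\de$ in degrees $0,1,2$, and $Y$ in degrees $1,2,3$. Let $\kappa\colon Y\to Y'$ have components $\col{0}{-1}$ and $1$ in degrees $1$ and $2$. Gaussian elimination shows that the mapping cone of $\kappa$ is homotopy equivalent to $X_\ep$. The map $\pi\kappa$ has components $-1$ and $v$. Since $v+[0\ 1\ 0]$ annihilates $u$, it factors through $w$. Hence $\pi\kappa$ is homotopic to the map with components $-1$ and $-[0\ 1\ 0]$. By Gaussian elimination the cone of that map is homotopy equivalent to a complex $A\xto{gf}C\to E$. So $gf$ is an inflation by Lemma \ref{basic}\,(4).
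\end{proof}

\section{Localization}\label{sec:loc}

In this section $\C$ is weakly extriangulated. Most arguments do not use that $Q$ is a localization. We therefore fix any functor $Q\colon\C\to\Pc$ to a small additive category such that each $V\in\Pc$ satisfies $V\oplus V'\cong QX$ for some $V'\in\Pc$ and $X\in\C$. Conditions (L1), (L2), (L3) of the introduction make sense for $Q$.

\subsection{Statement of the main theorem}

For functors $\Phi\colon\C\to\Ab$ and $\Psi\colon\C^\op\to\Ab$, let $\Psi\otimes_\C\E\otimes_\C\Phi$ be the quotient of $\bigoplus_{A,C}\Psi(A)\otimes\E(C,A)\otimes\Phi(C)$ by the relations
\[\Psi(a)\al\otimes\de\otimes\ga=\al\otimes a_*\de\otimes\ga,\qquad \al\otimes c^*\de\otimes\ga=\al\otimes\de\otimes\Phi(c)\ga.\]
Taking direct sums shows that each element is a single tensor.

\begin{dfn}
For $W,V\in\Pc$ put $\wE(W,V)=\Pc(Q-,V)\otimes_\C\E\otimes_\C\Pc(W,Q-)$. Define $\mu\colon\E\to\wE(Q-,Q-)$ by $\mu\de=1\otimes\de\otimes1$. Thus $\al\otimes\de\otimes\ga=\al_*\ga^*\mu\de$.
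\end{dfn}

\begin{thm}\label{main}
Consider the following assertions.
\begin{itemize}
\item[(a)] $Q$ satisfies {\rm (L1), (L2), (L3)}.
\item[(b)] There is $\ws$ such that $(\Pc,\wE,\ws)$ is weakly extriangulated and $(Q,\mu)$ is exact.
\item[(c)] There are a weakly extriangulated structure $(\Pc,\F,\mathfrak t)$ and an exact functor $(Q,\nu)$ with the following property. Let $\D$ be weakly extriangulated, $G\colon\Pc\to\D$ a functor, and $(GQ,\psi)$ an exact functor. Then there is a unique exact functor $(G,\phi)$ with $(G,\phi)\circ(Q,\nu)=(GQ,\psi)$.
\end{itemize}
Then the following holds.
\begin{enumerate}
\item {\rm (b)} implies {\rm (a)}. The converse holds if $\Pc$ is weakly idempotent complete, or if each element of $\wE$ is isomorphic to some $\mu\de$.
\item Assume {\rm (b)}. Then $\ws$ is unique, and {\rm (c)} holds with $(\F,\mathfrak t,\nu)=(\wE,\ws,\mu)$. A natural transformation $\eta$ between the underlying functors of two exact functors on $\Pc$ is one of exact functors if and only if $\eta Q$ is. Moreover $(\Pc,\wE,\ws)$ is extriangulated if and only if
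\begin{itemize}
\item[{\rm (L4)}] $\wE(W,Q-)$ is half exact for every $W\in\Pc$.
\end{itemize}
\item If $\Pc$ is linear over a field, then {\rm (c)} implies {\rm (b)}, and $\nu$ induces an isomorphism $\wE\cong\F$. For this, {\rm (c)} is only needed for triangulated $\D$.
\end{enumerate}
\end{thm}

Let $\Ss$ be a set of morphisms in $\C$. An exact functor $J\colon\C\to\U$ inverting $\Ss$ is \emph{universal} for a class of targets if the following holds for each $\D$ in the class: composition with $J$ is an equivalence from the category of exact functors $\U\to\D$ to that of exact functors $\C\to\D$ inverting $\Ss$. If no class is named, we mean all weakly extriangulated categories.

Recall that $\hC$ consists of the objects $V$ in the idempotent completion of $\wC$ such that $V\oplus X\cong Y$ for some $X,Y\in\wC$. Each of (L1), (L2), (L3) holds for $\C\to\wC$ if and only if it holds for $\C\to\hC$.

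\begin{cor}\label{loc}
Let $\Ss$ be any set of morphisms in $\C$.
\begin{enumerate}
\item Assertion {\rm (b)} holds for $\hC$ if and only if {\rm (L1), (L2), (L3)} hold. Then $\C\to\hC$ is universal for weakly idempotent complete targets. Assertion {\rm (b)} holds for $\wC$ if and only if, in addition, $\wC$ is closed under extensions in $\hC$. Then $\C\to\wC$ is universal, and factorizations through it are strictly unique.
\item Let $\C$ be linear over a field. If some weakly extriangulated structure on $\wC$ makes $Q$ an exact functor universal for triangulated targets, then {\rm (b)} holds for $\wC$.
\item Let $\C$ be linear over a field, and suppose that {\rm (b)} holds for $\wC$ but {\rm (L4)} fails. Then no exact functor from $\C$ to an extriangulated category inverts $\Ss$ and is universal for triangulated targets.
\end{enumerate}
\end{cor}

\subsection{The bifunctor $\wE$}

The following vanishing criterion replaces the calculus of fractions. It is a two-sided analogue of the trivializations used for higher extensions in \cite[Section 3]{GNP}.

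\begin{lem}\label{van}
Let $\Phi$ and $\Psi$ be half exact, and let $\de\in\E(C,A)$. Then $\al\otimes\de\otimes\ga=0$ in $\Psi\otimes_\C\E\otimes_\C\Phi$ if and only if there is $c\colon C'\to C$ with $\ga\in\Img\Phi(c)$ and $\al\in\Img\Psi(x_{c^*\de})$.
\end{lem}
\begin{proof}
The condition is sufficient because $x_{c^*\de}$ annihilates $c^*\de$.

For the converse, let $\mathcal I$ be the category of pairs $(\de,\ga)$ with $\ga\in\Phi(C_\de)$. A morphism $(\de,\ga)\to(\de',\ga')$ is a morphism of extensions $(a,c)$ with $\Phi(c)\ga=\ga'$. Two morphisms are identified when they have the same $a_*\de$, that is, when their first components differ by a map factoring through $x_\de$. Then $(\de,\ga)\mapsto\Cok\Psi(x_\de)$ is a contravariant functor on $\mathcal I$.

We claim that $\mathcal I$ is cofiltered. Any two objects receive morphisms from their direct sum. Let $(a,c)\colon\de_1\to\de_2$ be the difference of two morphisms $(\de_1,\ga_1)\to(\de_2,\ga_2)$, so that $\Phi(c)\ga_1=0$. Put $\ep=a_*\de_1=c^*\de_2$. By (C3$'$) there is a conflation
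\[B_\ep\xto{\col{-y_\ep}{b}}C_{\de_1}\oplus B_{\de_2}\xto{[c\ y_{\de_2}]}C_{\de_2}.\]
Half exactness gives $\ga_1=\Phi(y_\ep)\ga_0$ for some $\ga_0$. The morphism $(1,y_\ep)\colon(y_\ep^*\de_1,\ga_0)\to(\de_1,\ga_1)$ equalizes the two given ones, because $a_*y_\ep^*\de_1=y_\ep^*\ep=0$.

Let $L$ be the filtered colimit of the groups $\Cok\Psi(x_\de)$, and let $[\al,\de,\ga]\in L$ be the class of $\al$ at $(\de,\ga)$. This symbol is additive in $\al$. It satisfies the two tensor relations, as the morphisms $(a,1)$ and $(1,c)$ show. The projections give
\[[(\al,\al'),\de\oplus\de',(\ga,\ga')]=[\al,\de,\ga]+[\al',\de',\ga'].\]
Using diagonals and codiagonals, it follows that the symbol is additive in $\de$ and in $\ga$. So it defines a homomorphism $\Psi\otimes_\C\E\otimes_\C\Phi\to L$.

If $\al\otimes\de\otimes\ga=0$, there is therefore $(a,c)\colon(\de_0,\ga_0)\to(\de,\ga)$ with $\Psi(a)\al=\Psi(x_{\de_0})\al'$ for some $\al'$. Since $a_*\de_0=c^*\de$, axiom (C3) gives a conflation with maps $\col{x_{\de_0}}{a}$ and $[b\ -x_{c^*\de}]$. Half exactness of $\Psi$, applied to $(\al',-\al)$, gives $\al\in\Img\Psi(x_{c^*\de})$.
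\end{proof}

We call $(QX_\de,\mu\de)$ an \emph{image triangle}.

\begin{prop}\label{image}
Assume {\rm (L1)} and {\rm (L2)}. Then the image triangles satisfy {\rm (C1)} and {\rm (C1$'$)} with respect to $\wE$, and they form a coherent class.
\end{prop}
\begin{proof}
We omit $Q$ from the notation. By (L1), Lemma \ref{van} applies to $\wE$. If $\ga^*\mu\de=0$, it gives $c$ in $\C$ such that $\ga$ factors through $c$ and $x_{c^*\de}$ is a split monomorphism in $\Pc$. By (L2), $y_{c^*\de}$ is a split epimorphism in $\Pc$. Since $cy_{c^*\de}$ factors through $y_\de$, so does $\ga$. This proves (C1), and (C1$'$) is dual.

Let $A\xto{x}B\xto{y}C$ and $A'\xto{x'}B'\xto{y'}C'$ realize $\de$ and $\de'$. Let $a,c$ be morphisms in $\Pc$ with $a_*\mu\de=c^*\mu\de'$. Then $[a\ -1]\otimes(\de\oplus\de')\otimes\col1c=0$. Lemma \ref{van} gives $c_1\colon C''\to C$ and $c_2\colon C''\to C'$ in $\C$, and $\ga,\al$ in $\Pc$, with
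\[c_1\ga=1,\qquad c_2\ga=c,\qquad \al x''=[a\ -1].\]
Here $A\oplus A'\xto{x''}B''\xto{y''}C''$ realizes $\de''=(c_1^*\de,c_2^*\de')$. Choose a morphism of triangles $([0\ 1],b_2,c_2)\colon\de''\to\de'$ in $\C$, and put $\beta'=b_2+x'\al$. Then
\[\beta'x''=x'a[1\ 0],\qquad y'\beta'=c_2y''.\]

Let $A\xto{x_1}B_1\xto{y_1}C''$ realize $c_1^*\de=[1\ 0]_*\de''$. By (C3$'$) there is a conflation with maps $\col{-y_1}{b_1}$ and $[c_1\ y]$, where $b_1x_1=x$. As $c_1$ is a split epimorphism in $\Pc$, the first map is a split monomorphism in $\Pc$ by (L2). By (L1) there is $\sigma\colon B\to B_1$ in $\Pc$ with $y_1\sigma=\ga y$ and $b_1\sigma=1$. The morphisms $\sigma x$ and $x_1$ have the same composite with $\col{-y_1}{b_1}$, so $\sigma x=x_1$.

By (C3), the extension $y_1^*\de''$ is realized by
\[A\oplus A'\xto{\col{x''}{[1\ 0]}}B''\oplus A\xto{[\beta\ -x_1]}B_1,\qquad y_1\beta=y''.\]
We have $\sigma^*\mu(y_1^*\de'')=(y^*\mu\de,\ y^*c^*\mu\de')=(0,\ a_*y^*\mu\de)=0$. By (C1), already proved, $\sigma=\beta\tau-x_1h$ for some $\tau,h$ in $\Pc$. Now $[\beta\ -x_1]$ annihilates $\col{\tau x}{hx+1}$. So there is $w$ with $\tau x=x''w$ and $[1\ 0]w=hx+1$. Put $b=\beta'\tau-x'ah$. Then
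\[bx=x'a(hx+1)-x'ahx=x'a,\qquad y'b=c_2y_1\beta\tau=c_2y_1\sigma=cy.\qedhere\]
\end{proof}

\subsection{Construction of $\ws$}

In this subsection we assume (L1), (L2), (L3).

\begin{lem}\label{straight}
\begin{enumerate}
\item Let $A\xto{x}B\xto{y}C$ be a conflation and $\al\colon QA\to V$ a morphism. There are $z\colon QB\to Z$, an isomorphism $\theta\colon V\oplus Z\to QA'$, and $a'\in\C(A,A')$ with $\theta\col{\al}{z\,Qx}=Qa'$.
\item For each $\xi\in\wE(W,V)$ there is a zero extension $0\in\wE(Z',Z)$ such that $\xi\oplus0$ is isomorphic to some $\mu\de$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (L3) there is $a\colon A\to A_1$ such that $\al$ factors through $Qa$ and $Qa$ factors through $\col{\al}{Qx}$. Choose $V'$ with $V\oplus V'\cong QA_2$. Put $Z=V'\oplus QB\oplus QA_1$, and let $z$ be the inclusion. Elementary row operations turn the column $(\al,0,Qx,0)$ into $(\al,0,Qx,Qa)$, and then into $(0,0,Qx,Qa)$. The last column comes from $\C$.

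(2) By (1), $\al_*\mu\de\oplus0\cong\mu(a'_*\de)$ with $0\in\wE(0,Z)$. Write $\xi=\al_*\ga^*\mu\de$, and apply the dual of this statement to $\ga$ and then the statement itself to $\al$.
\end{proof}

\begin{dfn}
An \emph{$\ws$-triangle} is a retract of an image triangle.
\end{dfn}

By Proposition \ref{image} and Lemma \ref{coh}, the $\ws$-triangles form a coherent class satisfying (C1) and (C1$'$). The class is closed under finite direct sums, and contains all split exact sequences with zero extension. Each $\xi$ belongs to at most one $\ws$-triangle, up to isomorphisms fixing the end terms.

\begin{lem}\label{exist}
If $\Pc$ is weakly idempotent complete, each $\xi\in\wE(W,V)$ belongs to an $\ws$-triangle.
\end{lem}
\begin{proof}
By Lemma \ref{straight}\,(2), some $\xi\oplus0$ belongs to an $\ws$-triangle $V\oplus Z\xto{x}Y\xto{y}W\oplus Z'$. By (C1) and (C1$'$), the projection onto $Z$ is of the form $rx$, and the inclusion of $Z'$ is of the form $ys$. Subtracting $x|_Z\,rs$ from $s$, we may assume $rs=0$. These maps make the split complex $Z\to Z\oplus Z'\to Z'$ a retract. Its complement $V\to Y_0\to W$ exists in $\Pc$, and together with $\xi$ it is a retract of the $\ws$-triangle.
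\end{proof}

\begin{prop}\label{C3}
If each element of $\wE$ belongs to an $\ws$-triangle, then {\rm (b)} holds.
\end{prop}
\begin{proof}
By duality only (C3) remains. Call a pair $(\xi,\al)$ \emph{good} if (C3) holds for the pushout of $\xi$ along $\al$. This property is invariant under isomorphisms, and each $(\mu\de,Qa)$ is good. Let $A\xto{x}B\xto{y}C$ and $A'\xto{x'}B'\xto{y'}C$ realize $\xi$ and $\al_*\xi$. For $b\colon B\to B'$ with $bx=x'\al$ and $y'b=y$, let $T_b$ be the candidate
\[\bigl(A\xto{\col{x}{\al}}B\oplus A'\xto{[b\ -x']}B',\ y'^*\xi\bigr).\]

\emph{Step 1. If $(\xi,\col{\al}{zx})$ is good for some $z\colon B\to Z$, then $(\xi,\al)$ is good.} The pushout is realized by $A'\oplus Z\to B'\oplus Z\to C$. Goodness gives $\col{b}{b_2}$, with $b$ as above and $b_2x=zx$, and an $\ws$-triangle
\[A\xto{\mat{x\\\al\\zx}}B\oplus A'\oplus Z\xto{\mat{b&-x'&0\\b_2&0&-1}}B'\oplus Z\]
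with extension $(y'^*\xi,0)$. The candidate $T_b$ is a retract of it. The projections are the evident ones, and the inclusion is $\mat{1&0\\0&1\\b_2&0}$ on the middle term and evident on the end terms.

\emph{Step 2. If $(\xi\oplus0,[\al\ 0])$ is good, where $0\in\wE(Z',Z)$, then $(\xi,\al)$ is good.} The two extensions involved are realized by
\[A\oplus Z\to B\oplus Z\oplus Z'\to C\oplus Z',\qquad A'\to B'\oplus Z'\to C\oplus Z'.\]
Commutativity forces the morphism given by (C3) to be $\mat{b&0&n\\0&0&1}$, with $b$ as above and $y'n=0$. The $\ws$-triangle given by (C3) is
\[A\oplus Z\to B\oplus Z\oplus Z'\oplus A'\xto{\mat{b&0&n&-x'\\0&0&1&0}}B'\oplus Z',\]
with extension $y'^*\xi\oplus0$. Again $T_b$ is a retract of it. The inclusions are the evident ones, and the projection is $[1\ -n]$ on the last term and evident on the others. It respects the extensions because $y'n=0$.

By Step 1 and Lemma \ref{straight}\,(1), each pair $(\mu\de,\al)$ is good. By Step 2 and Lemma \ref{straight}\,(2), every pair is good.
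\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main} {\rm (1)}]
The converse follows from Lemma \ref{exist} and Proposition \ref{C3}. Assume (b). Conditions (L1) and (L2) follow from Lemma \ref{basic}\,(1) in $\Pc$. Given $\de$ and $\ga\colon W\to QC_\de$, let $x'$ be the inflation of $\ga^*\mu\de$. Then $x'\otimes\de\otimes\ga=0$. By Lemma \ref{van} there is $c$ such that $\ga$ factors through $Qc$ and $x'$ factors through $Qx_{c^*\de}$. Thus $x'_*\mu(c^*\de)=0$, and Lemma \ref{basic}\,(2) gives $g$ with $(Qc)^*\mu\de=g^*\ga^*\mu\de$. So $Qc-\ga g$ factors through $Qy_\de$. With the dual argument this proves (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (2)}]
Take any realization as in (b). By (1), Lemma \ref{straight}\,(2) applies, so each triangle becomes isomorphic to an image triangle after adding a split one. By Lemma \ref{basic}\,(1), the triangles are exactly the retracts of image triangles. This proves uniqueness. It also proves the statement on (L4), by Proposition \ref{closed}.

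Given $(GQ,\psi)$, the formula $\phi(\al\otimes\de\otimes\ga)=(G\al)_*(G\ga)^*\psi(\de)$ defines the only natural transformation with $\phi\mu=\psi$. The pair $(G,\phi)$ sends image triangles to triangles, hence also their retracts. The statement on $\eta$ follows from the same formula and the naturality of $\eta$.
\end{proof}

For (3) we need many exact functors. Let $k$ be the prime field of the ground field, so that additive functors between $k$-linear categories are $k$-linear. Write $(-)^\vee$ for the $k$-dual. Let $\V$ be the triangulated category of $\Z$-graded $k$-vector spaces; one may bound their dimensions by a sufficiently large cardinal. Its distinguished triangles are the long exact sequences. So an exact functor to $\V$ is a \emph{$\partial$-functor}: a family $(H^n)_{n\in\Z}$ of functors to vector spaces, with maps $\partial_\de\colon H^n(C_\de)\to H^{n+1}(A_\de)$, natural and additive in $\de$, which give long exact sequences.

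\begin{lem}\label{delta}
Let $(\Pc,\F,\mathfrak t)$ be weakly extriangulated and $k$-linear. For a functor $H$ from $\Pc$ to vector spaces, put $SH(A)=\F(-,A)\otimes_\Pc H$. If $H$ is half exact, there is a $\partial$-functor with $H^0=H^{\vee\vee}$ such that, for $n\ge0$, the map $SH^n\to H^{n+1}$ induced by $\partial$ is an injective envelope.
\end{lem}
\begin{proof}
Put $H_r(\de)=\Cok H(y_\de)$ and $H_l(\de)=\Ker H(x_\de)$. These are functors on $\df\Pc$.

Suppose first that $H$ is half exact and a direct summand of a dual $N^\vee$. Let $SH\subseteq I$ be an injective envelope, and put $\partial_\de(h)=\de\otimes h$. Being injective, $I$ is half exact and a summand of $I^{\vee\vee}$. We claim that $\partial\colon H_r\to I_l$ is an isomorphism.

It is a monomorphism by Lemma \ref{van} with $\Psi=\Pc(-,A)$ and $\al=1$. The functor $\Hom(-,N)$ on the abelian category $\df\Pc$ is left exact, hence flat. So its dual $(N^\vee)_r$ is injective, and so is the summand $H_r$. Thus $I_l=\partial H_r\oplus T$ for a subfunctor $T$. Let $I'(A)\subseteq I(A)$ be the union of the $T(\de)$ over all $\de$ with $A_\de=A$. The union is directed, since $\de$ and $\de'$ both map to $(\de,\de')\in\F(C\oplus C',A)$ by the identity of $A$. The morphisms $\de\to a_*\de$ show that $I'$ is a subfunctor of $I$. Likewise $SH(A)$ is the directed union of the $\partial H_r(\de)$. Hence $I'\cap SH=0$. So $I'=0$ and $T=0$, which proves the claim.

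We may iterate with $I$ in place of $H$. Now let $H$ be any half exact functor. Iterating on $\Pc^\op$ from $H^\vee$, and dualizing, gives the terms $H^n$ for $n\le0$, with $H^0=H^{\vee\vee}$. Iterating on $\Pc$ from $H^{\vee\vee}$ gives the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (3)}]
We twist connecting maps, in the spirit of Heller's parametrization of triangulations \cite{H}. Let $\tilde\nu\colon\wE(W,V)\to\F(W,V)$ be induced by $\nu$. It suffices to show that $\tilde\nu^\vee$ is bijective for all $W,V$.

By Lemma \ref{delta} and a shift, there are $\partial$-functors $H,H'$ on $(\Pc,\F,\mathfrak t)$ with $H^0=\Pc(W,-)^{\vee\vee}$ and $H'^1=\Pc(-,V)^{\vee\vee\vee}$. Let $G\colon\Pc\to\V$ be the underlying functor of $H\oplus H'$. For $\lambda\in\wE(W,V)^\vee$ and $\de\in\E(C,A)$, let $\lambda_\de\colon H^0(QC)\to H'^1(QA)$ be the double dual of
\[\Pc(W,QC)\to\Pc(QA,V)^\vee,\qquad\ga\mapsto\bigl(\al\mapsto\lambda(\al\otimes\de\otimes\ga)\bigr).\]
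It is natural and additive in $\de$. In particular it vanishes on the image of $H^0(Qy_\de)$ and takes values in the kernel of $H'^1(Qx_\de)$. Replace the connecting map of $GQ$ from degree $0$ to degree $1$ by $\mat{\partial&0\\\lambda_\de&\partial'}$. The induced map from the cokernel to the kernel is triangular with invertible diagonal. So we obtain an exact functor $(GQ,\psi_\lambda)$.

By (c), it extends to an exact functor $(G,\phi)$. For $\theta\in\F(W,V)$, take the component $H^0(W)\to H'^1(V)$ of $\phi(\theta)$, apply it to $1_W$, and evaluate at $1_V$. This defines $\lambda'\in\F(W,V)^\vee$, and naturality gives $\lambda'\tilde\nu=\lambda$. So $\tilde\nu^\vee$ is surjective.

Let $\lambda'\in\F(W,V)^\vee$ satisfy $\lambda'\tilde\nu=0$. Twisting $H\oplus H'$ by $\lambda'$ in the same way gives an exact functor on $\Pc$ whose restriction to $\C$ is untwisted. By the uniqueness in (c), $\lambda'=0$.
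\end{proof}

\begin{proof}[Proof of Corollary \ref{loc}]
Functors on $\wC$ and their natural transformations correspond bijectively to those on $\C$ inverting $\Ss$. For weakly idempotent complete targets the same holds for $\hC$, up to equivalence. The bifunctor $\wE$ on $\hC$ restricts to that on $\wC$, and in both cases triangles are retracts of image triangles. So (1) and (2) follow from Theorem \ref{main}.

(3) Suppose that $\C\to\U$ is such a functor. By (1) it factors through an exact functor $\wC\to\U$, along which all $\partial$-functors on $\wC$ and all their morphisms extend. Let $A\xto{x}B\xto{y}C$ be a conflation of $\wC$, and let $\theta\in\wE(W,B)$ satisfy $y_*\theta=0$. We show that $\theta\in x_*\wE(W,A)$, which contradicts the failure of (L4).

In $\U$, the image of $\theta$ equals $x_*\theta'$ for some $\theta'$, by Proposition \ref{closed}. Thus each $\partial$-functor $H$ on $\wC$ has a map $\partial_{\theta'}\colon H^0(W)\to H^1(A)$ with $H^1(x)\partial_{\theta'}=\partial_\theta$, and these maps commute with morphisms of $\partial$-functors.

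Take $H$ as in Lemma \ref{delta} with $H^0=\wC(W,-)^{\vee\vee}$. Embed $H^1/SH^0$ in an injective functor $I$, and take $H'$ with $H'^1=I^{\vee\vee}$ by the same lemma. Define $\eta\colon H\to H'$ as follows. Put $\eta^n=0$ for $n\le0$, and let $\eta^1$ be the composite $H^1\to H^1/SH^0\to H'^1$. For $n\ge1$, let $\eta^{n+1}$ extend $SH^n\to SH'^n\to H'^{n+1}$, using injectivity. Then $\eta^1\partial_{\theta'}=\partial_{\theta'}\eta^0=0$, so $\partial_{\theta'}(1_W)\in SH^0(A)$. Hence $\theta\otimes1_W\in SH^0(B)$ lies in the image of $SH^0(A)$.

Let $\lambda\in\wE(W,B)^\vee$ vanish on $x_*\wE(W,A)$. It defines a map $\wE(-,B)\to\wC(W,-)^\vee$, and so a linear form on $SH^0(B)$. This form vanishes on the image of $SH^0(A)$ and sends $\theta\otimes1_W$ to $\lambda(\theta)$. So $\lambda(\theta)=0$ for every such $\lambda$, as required.
\end{proof}

\section{Relation to known constructions}\label{sec:rel}

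\subsection{Fractions for morphisms and for extensions}

In this subsection $\C$ is extriangulated and $\Ss$ satisfies condition (M0) of \cite{NOS}: it contains the isomorphisms and is closed under compositions and finite direct sums. Every morphism in $\wC$ is then a composite of morphisms $Qf$ and $(Qs)^{-1}$ with $s\in\Ss$. Let $\N_\Ss$ consist of the objects $N$ such that $0\to N$ and $N\to0$ belong to $\Ss$. Call $\de$ \emph{null} if $QX_\de$ is split exact, that is, contractible.

\begin{cond}
We consider the following conditions, and the duals (F1$'$), (F2$'$).
\begin{itemize}
\item[(F0)] If $s^*\de=0$ or $s_*\de=0$ for some $s\in\Ss$, then $\de$ is null.
\item[(F1)] For some additive subcategory $\N\subseteq\N_\Ss$, the image of $\Ss$ in $\C/[\N]$ admits a calculus of right fractions in the sense of \cite{GZ}.
\item[(F2)] $\Ss$ has the Ore property for extensions. Moreover, if $t_*\de=0$ with $t\in\Ss$, then every $a_*\de$ is null.
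\end{itemize}
\end{cond}

Condition (F0) and the second sentence of (F2) are necessary for $Q$ to be exact for any weakly extriangulated structure on $\wC$.

\begin{thm}\label{frac}
Assume {\rm (F0)}, one of {\rm (F1), (F2)}, and one of {\rm (F1$'$), (F2$'$)}. Then {\rm (b)} holds for $\wC$, so $Q$ is universal, and every triangle of $\wC$ is isomorphic to an image triangle. If {\rm (F2)} or {\rm (F2$'$)} holds, then $\wC$ is extriangulated.
\end{thm}

We show that each of (F1), (F2) implies, together with (F0), the following half of what is needed, for every $\de$.
\begin{itemize}
\item[(R1)] $Qx_\de$ is a weak kernel of $Qy_\de$.
\item[(R2)] If $Qy_\de$ is a split epimorphism, then $\de$ is null.
\item[(R3)] The first sentence of (L3) holds.
\item[(R4)] Each $\ga^*\mu\de$ is isomorphic to some $\mu\de'$.
\end{itemize}

\begin{lem}\label{F1}
{\rm (F0)} and {\rm (F1)} imply {\rm (R1)--(R4)}.
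\end{lem}
\begin{proof}
The argument follows \cite[Sections 3.2 and 3.3]{NOS}. Each morphism of $\wC$ has the form $Qf\,(Qs)^{-1}$. Moreover $Qf=0$ if and only if $fs'$ factors through $\N$ for some $s'\in\Ss$. This gives (R3) and (R4), with $c=f$.

(R1) Let $Q(y_\de f)=0$, so that $y_\de fs'=ji$ with $j\colon N\to C_\de$ and $N\in\N$. The extension $j^*\de$ is annihilated by $0\to N$, hence null. So $Qx_{j^*\de}$ is invertible. By (C3$'$) and (C1), $fs'$ factors through a morphism $b$ with $bx_{j^*\de}=x_\de$. Hence $Qf$ factors through $Qx_\de$.

(R2) A section of $Qy_\de$ gives $y_\de f=s+ji$, with $s\in\Ss$ and $ji$ factoring through some $N\in\N$. By (M0), the morphism $s+ji=[1\ j](s\oplus1_N)\col1i$ belongs to $\Ss$. It annihilates $\de$, so (F0) applies.
\end{proof}

\begin{lem}\label{F2}
{\rm (F0)} and {\rm (F2)} imply {\rm (R1)--(R4)}.
\end{lem}
\begin{proof}
If $t_*\de=s^*\de'$, then $(Qt)_*((Qs)^{-1})^*\mu\de=\mu\de'$. By induction on the length of a zigzag, for each $\ga\colon W\to QC_\de$ we obtain
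\begin{equation}\label{strict}
\ga^*\mu\de=u_*\mu\de'\quad\text{with $u$ invertible in $\wC$ and $\de'\in\E(W,A')$.}
\end{equation}
This proves (R4). For the other claims we construct the localization of a defect as a filtered colimit of defects.

\emph{Step 1.} By Lemma \ref{def}\,(1), being null depends only on the defect. Let $\K$ consist of the defects all of whose quotients in $\df\C$ are null. It is closed under such quotients. By (F0), (F2) and Lemma \ref{def}\,(2), $M_\de\in\K$ whenever $s^*\de=0$ or $s_*\de=0$ for some $s\in\Ss$. Let $\Sigma$ be the class of finite composites, in $\df\C$, of monomorphisms with cokernel in $\K$ and epimorphisms with kernel in $\K$.

Each morphism in $\Sigma$ has a lift to triangles which $Q$ turns into a homotopy equivalence. Indeed, by Lemma \ref{def} it suffices to treat $M_\de\to M_{a_*\de}$ and $M_{c^*\de}\to M_\de$. Take the lifts given by (C3) and (C3$'$). Up to shift and homotopy, their mapping cones are conflations whose defects are the kernel and the cokernel, respectively. These become contractible in $\wC$.

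\emph{Step 2.} Fix a defect $M$. Let $\mathcal J$ be the category whose objects are the morphisms $M\to M'$ in $\Sigma$, and whose morphisms are all morphisms under $M$. We claim that $\mathcal J$ is filtered. The class $\Sigma$ is stable under pushouts, because $\K$ is closed under quotients. It remains to show that if $f\varphi=0$ with $\varphi\in\Sigma$, then $\psi f=0$ for some $\psi\in\Sigma$. By induction we may assume that $\varphi$ is an epimorphism, or a monomorphism with cokernel in $\K$. Then $\Img f\in\K$, and we let $\psi$ be the cokernel of $f$. Put $M_\infty=\operatorname{colim}_{\mathcal J}M'$.

\emph{Step 3.} We claim that $M_\infty$ inverts each $s\colon X\to Y$ in $\Ss$. If $m\in M'(Y)$ satisfies $s^*m=0$, then $m$ generates a subobject $M_m\in\K$. So $m$ vanishes in $M_\infty$, and $M_\infty(s)$ is injective.

Let $\ep\in M'(X)$, and choose $t\in\Ss$ and $\ep'$ with $t_*\ep=s^*\ep'$. Consider $M_\ep\to M_{t_*\ep}\subseteq M_{\ep'}$. By Lemma \ref{def}\,(2), its kernel is the defect of an extension annihilated by $t_*$, and its cokernel is the defect of one annihilated by $s^*$. So it belongs to $\Sigma$. In its pushout along $M_\ep\subseteq M'$, the element $\ep$ lies in the image of $s^*$. Thus $M_\infty(s)$ is surjective.

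\emph{Step 4.} Let $M=M_\de$ and $L=\wC(W,Q-)$. By (C1),
\[\Tor_0^\C(M,L)=\Cok L(y_\de),\qquad\Tor_1^\C(M,L)=\Ker L(y_\de)/\Img L(x_\de).\]
By Steps 1 and 2, these groups are isomorphic to $\Tor_i^\C(M_\infty,L)$ for $i=0,1$. We now use the standard argument for the vanishing of $\Tor_1$ over a universal localization, as in \cite{BD}. The functors inverting $\Ss$ form an extension-closed full subcategory $\Mod\wC$ of $\Mod\C$. It contains $M_\infty$, and $I=\Hom_\Z(L,\mathbb Q/\Z)$ is injective in it. Hence $\Ext^1_\C(M_\infty,I)=0$, that is, $\Tor_1^\C(M_\infty,L)=0$. This proves (R1). It also shows that the functor
\[F\colon\df\C\to\Mod\wC,\qquad F(M_\de)=M_\de\otimes_\C\wC=\Cok\wC(-,Qy_\de),\]
is exact, and that $F(M)\cong F(M_\infty)=M_\infty$.

(R2) If $Qy_\de$ is a split epimorphism, then $M_\infty=0$. As $M$ is generated by $\de$, some $M\to M'$ in $\Sigma$ is zero. Take a lift $(a,b,c)$ as in Step 1. Then $a$ factors through $x_\de$, and a homotopy inverse gives $a'$ such that $1-a'\,Qa$ factors through $Qx_\de$. So $Qx_\de$ is a split monomorphism. With (R1), this shows that $\de$ is null.

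(R3) The class of $\ga$ in $F(M)(W)=M_\infty(W)$ is represented by some $m\in M'(W)$, where $\varphi\colon M\to M'$ is in $\Sigma$. The preimage $\varphi^{-1}(M_m)$ has the form $M_{c^*\de}$. Replacing $c$ by $[c\ y_\de]$, we may assume that $y_\de$ factors through $c$. Since $F$ is exact and $F\varphi$ is invertible, $F(M_{c^*\de})\subseteq F(M)$ is the subfunctor generated by the class of $\ga$. So $Qc$ and $[\ga\ Qy_\de]$ factor through each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Lemmas \ref{F1} and \ref{F2} and their duals give (L1), (L2), (L3). By (R4) and its dual, each $\al_*\ga^*\mu\de$ is isomorphic to some $\mu\de'$. So Theorem \ref{main} applies to $\wC$.

Assume (F2), and let $y'\colon B'\to B$ and $y\colon B\to C$ be deflations in $\wC$. Composing with isomorphisms, we may assume $y=Qy_0$ for a deflation $y_0$ of $\C$. By \eqref{strict}, the extension of $y'$ has the form $u_*\mu\de'$ with $u$ invertible and $\de'\in\E(B,A')$. So $y'=Qy_{\de'}\circ w$ with $w$ invertible, and $yy'=Q(y_0y_{\de'})\circ w$ is a deflation. Now apply Proposition \ref{closed}. The case (F2$'$) is dual.
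\end{proof}

\begin{rem}\label{auto}
Under (F0) and (F1$'$), the second sentence of (F2) is automatic. Indeed, let $t_*\de=0$ with $t\in\Ss$. Then $Qx_\de$ has a retraction $r$, and $[Qa\circ r\ -1]$ annihilates $Q\col{x_\de}{a}$. By (C3) and the dual of (R1), $Qx_{a_*\de}$ is a split monomorphism. So $a_*\de$ is null by the dual of (R2).
\end{rem}

\subsection{Typical cases}

\begin{ex}[\emph{Multiplicative systems}]
In \cite{NOS}, $\overline\Ss$ denotes the closure, under composition with isomorphisms, of the image of $\Ss$ in $\C/[\N_\Ss]$. As there, we replace $\Ss$ by the preimage of $\overline\Ss$, which does not change $\wC$. Axiom (MR2) says that $\overline\Ss$ is a multiplicative system, so it gives (F1) and (F1$'$). Under (MR2) alone, Theorem \ref{frac} therefore shows that the following are equivalent.
\begin{enumerate}
\item (F0) holds.
\item Some weakly extriangulated structure on $\wC$ makes $Q$ exact.
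\item Some weakly extriangulated structure on $\wC$ makes $Q$ exact and universal.
\end{enumerate}
Axiom (MR3) says that a morphism of extensions with both components in $\overline\Ss$ extends to a chain map in $\C/[\N_\Ss]$ with middle component in $\overline\Ss$. Condition (F0) follows from the special case where one of the extensions is zero. We thus recover \cite[Theorem 3.5\,(1),\,(2)]{NOS}, without (MR1).
\end{ex}

\begin{ex}[\emph{One-sided fractions}]
Let $\N\subseteq\C$ be thick, that is, closed under direct summands and satisfying $2$-out-of-$3$ for conflations. Let $\mathcal L$ consist of the inflations $x_\de$ with $C_\de\in\N$, and $\mathcal R$ of the deflations $y_\de$ with $A_\de\in\N$. Let $\Ss$ be the set of their finite composites. By \cite[Lemma 4.6]{NOS}, a morphism of extensions with components in $\Ss$ extends to a morphism of triangles with components in $\Ss$. So (F0) holds.

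Assume (F1), and that for each $r\in\mathcal R$ there is $l$ with $rl\in\mathcal L$. Then $\wC$ is a universal extriangulated localization. By Theorem \ref{frac} and the dual of Remark \ref{auto}, we only need the dual Ore property for extensions. Let $\de\in\E(C,A)$, and let $A'\xto{l}A\xto{q}N$ be a conflation with $N\in\N$. The deflation $t$ of $q_*\de$ lies in $\mathcal R$, and $q_*t^*\de=0$. So $t^*\de=l_*\de'$ for some $\de'$. The property for $r\in\mathcal R$ follows from that for $rl$, and it passes to composites.

This applies to an idempotent complete right s-filtering subcategory $\N$ of an exact category, in the sense of Schlichting. There (F1) is \cite[Lemma 1.13]{S}. If $r$ has kernel $N\to A'$, the s-filtering condition provides a deflation $A'\to N'$ with $N'\in\N$ such that $N\to N'$ is an inflation. Its kernel $l$ makes $rl$ an inflation with cokernel $N'/N$.
\end{ex}

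\begin{ex}[\emph{No fractions}]
Let $\Ss_0$ be any set of morphisms $s$ for which $\E(s,-)$ and $\E(-,s)$ are invertible, for instance any set of morphisms between projective-injective objects. Its closure $\Ss$ under (M0) has the same property, so (F0), (F2) and (F2$'$) hold with $t=1$. Hence $\wC$ is extriangulated, with $\wE=\E$. This extends the ideal quotient by projective-injective objects \cite[Proposition 3.30]{NP}.

Axiom (MR2) can fail here even for $\E=0$. Take for $\C$ the finitely generated free modules over $k\langle u,v\rangle$, and $\Ss_0=\{u,v\}$. Then $\N_\Ss=0$, and the monomorphism $[u\ v]$ does not remain one in $\wC$. A calculus of right fractions would preserve monomorphisms.
\end{ex}

\subsection{Sharpness}

The remaining examples come from one construction. Let $R$ be a field or $\Z/4$, with residue field $k$. Let $\C$ be an $R$-linear Krull--Schmidt category whose indecomposable objects have endomorphism ring $R$. Let $X_i=(A_i\xto{x_i}B_i\xto{y_i}C_i)$, for $1\le i\le n$, be complexes with the following properties. The $A_i$ are pairwise non-isomorphic indecomposables, and so are the $C_i$. The map $x_i$ is left almost split and a weak kernel of $y_i$. The map $y_i$ is right almost split and a weak cokernel of $x_i$. Put
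\[\E(C,A)=\bigoplus_i(\C/\rad)(C,C_i)\otimes_k(\C/\rad)(A_i,A),\qquad\de_i=1\otimes1\in\E(C_i,A_i).\]

\begin{lem}\label{AS}
There is a weakly extriangulated structure $(\C,\E,\s)$ in which $X_i$ realizes $\de_i$. It is extriangulated if and only if no $A_j$ is a direct summand of any $B_i$.
\end{lem}
\begin{proof}
Extensions are tuples of matrices over $k$. So each is isomorphic to a direct sum of copies of the $\de_i$ and a zero extension. Take as triangles the candidates isomorphic to the corresponding direct sums of the $X_i$ and split sequences. Conditions (C1), (C2) and their duals are clear.

Coherence can be checked on the summands. If $a_*\de=0=c^*\de'$, then $a=hx$ and $c=y'h'$, and we take $b=x'h+h'y$. Otherwise $\de=\de'=\de_i$, and subtracting a scalar reduces to the first case. So $\s$ is well defined by Lemma \ref{coh}.

Goodness of $(\xi,\al)$ is stable under direct sums. It is unaffected by adding $hx$ to $\al$, as we may replace $b$ by $b+x'h$. Modulo such maps $\al$ is a tuple of matrices over $k$, so we may assume $(\xi,\al)=(\xi',1)\oplus(\xi'',0)$. Both summands are clearly good. This proves (C3), and (C3$'$) is dual.

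Finally, $\E(C_j,-)=(\C/\rad)(A_j,-)$ annihilates all $x_i$ and $y_i$. So it is half exact if and only if it vanishes on all $B_i$, and Proposition \ref{closed} applies.
\end{proof}

\begin{ex}[\emph{Only {\rm (L2)} fails}]
Let $\C$ be semisimple with two indecomposables $A$ and $C$. Take $X_1=(A\to0\to C)$ and $\Ss=\{0\to C\}$. Then (L1) and (L3) hold, and (L2) fails. An exact functor annihilating $C$ annihilates $A$, so the zero category is a universal localization.
\end{ex}

\begin{ex}[\emph{Only {\rm (L1)} fails, and there is no universal localization}]\label{exnone}
Let $\C$ be the additive hull of the $k$-linear category with generators and relations
\[A\xto{x}B\xto{y}C\xto{s}Y,\qquad K\xto{h}B,\qquad yx=0,\quad syh=0.\]
Lemma \ref{AS} with $X_1=(A\to B\to C)$ makes $\C$ extriangulated. Let $\Ss=\{s\}$. Then $\wC$ is equivalent to the category generated by $x,y,h$ with relations $yx=0=yh$. In it $x$ is still left almost split and $y$ is still right almost split, so (L2) and (L3) hold. Since $h$ does not factor through $x$, (L1) fails.

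Suppose that an exact functor $J\colon\C\to\U$ inverts $s$ and is universal for triangulated targets, with $\U$ weakly extriangulated. By (C1), $Jh=Jx\circ h'$ for some $h'$. Define a $\partial$-functor $H$ on $\C$ whose only non-zero values on indecomposables are
\[H^{-1}(C)=H^{-1}(Y)=k,\qquad H^0(A)=k^2,\qquad H^0(B)=H^0(K)=k,\]
with $H^{-1}(s)=1$, $H^0(h)=1$, $\partial=\col10$ and $H^0(x)=[0\ 1]$. It inverts $s$. It has an automorphism $\eta$ which is $\mat{1&1\\0&1}$ on $H^0(A)$ and the identity elsewhere. Both $H$ and $\eta$ extend to $\U$. Then $H^0(h')$ is a section of $[0\ 1]$ fixed by $\mat{1&1\\0&1}$, which is impossible.
\end{ex}

\begin{ex}[\emph{{\rm (MR4)} cannot be dropped}]\label{exMR4}
Let $\C$ be the category of finite-dimensional representations of a linearly oriented quiver of type $A_4$ over $k$. Denote its indecomposables by intervals, so that $\Hom([a,b],[c,d])\ne0$ if and only if $a\le c\le b\le d$. Apply Lemma \ref{AS} to the almost split sequences
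\[[1,1]\to[1,2]\to[2,2],\qquad[1,3]\to[1,4]\oplus[2,3]\to[2,4].\]
This gives an extriangulated structure, with $\E$ a subfunctor of $\Ext^1$. Let $\Ss$ consist of the morphisms whose kernel and cokernel are direct sums of copies of $[3,3]$. This is the multiplicative system of a Serre quotient. It satisfies $2$-out-of-$3$ and the five lemma, so (M0) and (MR1)--(MR3) hold by \cite[Claim 3.6]{NOS}.

The functor $Q$ forgets the vertex $3$. After renaming the vertex $4$ as $3$, the two sequences become the almost split sequences
\[[1,1]\to[1,2]\to[2,2],\qquad[1,2]\to[1,3]\oplus[2,2]\to[2,3]\]
of type $A_3$. The induced map $\wE\to\Ext^1$ is injective, since a triangle with split conflation has zero extension. So $\wE$ is the subfunctor generated by these two classes. The middle term of the first sequence is the first term of the second, so $\wC$ is not extriangulated by Lemma \ref{AS}. In particular (MR4) fails. By Corollary \ref{loc}\,(3), there is no universal extriangulated localization of $\C$ at $\Ss$.
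\end{ex}

\begin{ex}[\emph{Only {\rm (L3)} fails, and the ground field is needed}]\label{exZ4}
Let $R=\Z/4$. We use the sequence $R\xto2R\xto2R$, which underlies the exotic triangulation of Muro, Schwede and Strickland \cite{MSS}. Let $\C$ be the additive hull of the following category, with objects $K,A_i,B_i,C_i$ for $i=1,2$. Its morphism groups are ideals of $R$, and composition is multiplication. The group $\C(X,Y)$ is
\begin{itemize}
\item $R$ if $X=Y$, or if $(X,Y)$ is one of $(K,A_i),(B_i,A_i),(C_i,B_i),(C_i,A_i)$;
\item $2R$ if $(X,Y)$ is one of $(K,B_i),(A_i,B_i),(B_i,C_i)$;
\item $0$ otherwise.
\end{itemize}
The complexes $X_i=(A_i\xto2B_i\xto2C_i)$ satisfy the hypotheses of Lemma \ref{AS}, and make $\C$ extriangulated. Let $\Ss$ consist of the morphisms $K\to A_i\leftarrow B_i\leftarrow C_i$ given by $1\in R$. They form a spanning tree, and inverting them turns $x_i$ and $y_i$ into multiplication by $2$. So $\wC\simeq\proj R$.

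Lemma \ref{AS} also gives a weakly extriangulated structure $(\proj R,\F,\mathfrak t)$, generated by one extension $\de$ realized by $R\xto2R\xto2R$. Setting $\nu(\de_1)=\nu(\de_2)=\de$ makes $Q$ exact, so (L1) and (L2) hold.

This structure is universal. Indeed, let $(GQ,\psi)$ be an exact functor and put $Z=G(R)$. Both $\psi(\de_1)$ and $\psi(\de_2)$ are realized by $Z\xto2Z\xto2Z$. By Lemma \ref{basic}\,(3), $\psi(\de_2)=a_*\psi(\de_1)$ for some $a$ with $2a=2$. By (C1), $a-1=2h$ for some $h$. Since $2\psi(\de_1)=0$, we get $\psi(\de_2)=\psi(\de_1)$. So $\de\mapsto\psi(\de_1)$ defines the unique $\phi$ required in (c).

On the other hand, $\wE(R,R)\cong(\Z/2)^2$ while $\F(R,R)\cong\Z/2$. If (b) held, both structures would be universal by Theorem \ref{main}\,(2), hence isomorphic. So (c) holds and (b) fails. As $\proj R$ is weakly idempotent complete, (L3) fails by Theorem \ref{main}\,(1).
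\end{ex}

\begin{thebibliography}{BBGH}

\bibitem[BBGH]{BBGH} R.-L. Baillargeon, T. Br\"ustle, M. Gorsky, S. Hassoun, \emph{On the lattices of exact and weakly exact structures}, arXiv:2009.10024.

\bibitem[BD]{BD} G. M. Bergman, W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978).

\bibitem[B]{B} E. D. B{\o}rve, \emph{Silting reduction and picture categories of 0-Auslander extriangulated categories}, arXiv:2405.00593.

\bibitem[E]{E} H. Enomoto, \emph{Classifying substructures of extriangulated categories via Serre subcategories}, Appl. Categ. Structures \textbf{29} (2021).

\bibitem[GZ]{GZ} P. Gabriel, M. Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem[GNP]{GNP} M. Gorsky, H. Nakaoka, Y. Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.

\bibitem[H]{H} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. \textbf{74} (1968).

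\bibitem[HR]{HR} R. Henrard, A.-C. van Roosmalen, \emph{Localizations of (one-sided) exact categories}, arXiv:1903.10861.

\bibitem[HLN]{HLN} M. Herschend, Y. Liu, H. Nakaoka, \emph{$n$-exangulated categories (I): Definitions and fundamental properties}, J. Algebra \textbf{570} (2021).

\bibitem[KLW]{KLW} X. Kong, Z. Lin, M. Wang, \emph{The (ET4) axiom for extriangulated categories}, arXiv:2112.06445.

\bibitem[MSS]{MSS} F. Muro, S. Schwede, N. Strickland, \emph{Triangulated categories without models}, Invent. Math. \textbf{170} (2007).

\bibitem[NOS]{NOS} H. Nakaoka, Y. Ogawa, A. Sakai, \emph{Localization of extriangulated categories}, J. Algebra \textbf{611} (2022), arXiv:2103.16907.

\bibitem[NP]{NP} H. Nakaoka, Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019).

\bibitem[O1]{O1} Y. Ogawa, \emph{Auslander's defects over extriangulated categories: an application for the general heart construction}, J. Math. Soc. Japan \textbf{73} (2021).

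\bibitem[O2]{O2} Y. Ogawa, \emph{Localization of triangulated categories with respect to extension-closed subcategories}, arXiv:2205.12116.

\bibitem[OS]{OS} Y. Ogawa, A. Shah, \emph{Weak Waldhausen categories and a localization theorem}, arXiv:2406.18091.

\bibitem[S]{S} M. Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004).

\end{thebibliography}

\end{document}
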